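\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\mod{\operatorname{mod}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\wdim}{w.gl.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\tridim}{tri.dim}
\newcommand{\Xtridim}[1]{#1\mbox{-}\tridim}
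\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Dimensions with respect to generating subcategories]{Dimensions of derived categories\\ with respect to generating subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara, Araya, Iyama, Takahashi and Yoshiwaki bounded the dimension of a bounded derived category with respect to a contravariantly finite generating subcategory by the global dimension of a functor category. We remove contravariant finiteness from their theorem, and we lower the bound by one over symmetric algebras and, whenever it exceeds the Krull dimension, over Gorenstein local rings. In particular, the derived dimension of a non-semisimple symmetric algebra is strictly smaller than its representation dimension. The new bound is optimal, and an example shows that its relative form fails for general artin algebras.
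\end{abstract}
\maketitle

\section{Introduction}

Rouquier's dimension $\tridim\TT$ of a triangulated category $\TT$ \cite{R} is the least number of cones that suffices to obtain every object from a single one, if sums, summands and shifts are free. A basic upper bound is
\begin{equation}\label{prototype}
\tridim\Db(\mod\Lambda)\le\gldim\End_\Lambda(X),
\end{equation}
valid for every generator $X$ over a noetherian algebra $\Lambda$ \cite{KK,R}. For an artin algebra it gives $\tridim\Db(\mod\Lambda)\le\repdim\Lambda$, where $\repdim$ is Auslander's representation dimension.

Aihara, Araya, Iyama, Takahashi and Yoshiwaki \cite{AAITY} defined the dimension $\Xtridim{\XX}\TT$ with respect to a subcategory $\XX$. Their main theorem \cite[Theorem 1.1]{AAITY} extends \eqref{prototype}: if $\XX$ is a contravariantly finite subcategory generating an abelian category $\AA$, then
\begin{equation}\label{source}
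\Xtridim{\XX}\Db(\AA)\le\gldim(\mod\XX).
\end{equation}
Sharper information is available when $\XX$ is resolving. Han \cite{H} showed that representation-finite algebras have derived dimension at most one, and Yoshiwaki \cite{Y} computed the left hand side of \eqref{source} for the subcategories given by cotilting modules. As far as we know, \eqref{prototype} and \eqref{source} have remained the best bounds for arbitrary generators, even over symmetric algebras.

We improve \eqref{source} in two ways. Our first result drops the finiteness hypothesis. It uses the weak global dimension $\wdim\XX$, which equals $\gldim(\mod\XX)$ when $\XX$ is contravariantly finite.

\begin{theorem}\label{A}
For every subcategory $\XX$ generating an abelian category $\AA$,
\[\Xtridim{\XX}\Db(\AA)\le\wdim\XX.\]
\end{theorem}

\noindent
Besides \eqref{source}, this contains the second main theorem of \cite{AAITY}, on resolving subcategories containing the $n$-th syzygies, for all $n\ge2$.

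Our second and principal result lowers the bound. For a Gorenstein order with Nakayama functor $\nu$, put $\XX^\nu=\add\bigcup_{j\in\Z}\nu^j\XX$. Over a symmetric algebra or a commutative Gorenstein local ring we have $\XX^\nu=\XX$.

\begin{theorem}\label{B}
Let $\Lambda$ be a Gorenstein order over a Cohen-Macaulay local ring of Krull dimension $m$ with a canonical module. Let $\XX$ be a contravariantly finite subcategory generating $\mod\Lambda$. If $m>0$, assume that $\XX=\add X$ for a module $X$. Then
\[\Xtridim{\XX^\nu}\Db(\mod\Lambda)\le\max\{m,\ \gldim(\mod\XX)-1\}.\]
\end{theorem}

\noindent
The modules in $\XX$ need not be Cohen-Macaulay, and $\XX$ need not be closed under syzygies or extensions. For $m=0$ we obtain:

\begin{corollary}\label{C}
Every non-semisimple symmetric artin algebra $\Lambda$ satisfies
\begin{equation}\label{repdim}
\tridim\Db(\mod\Lambda)\le\repdim\Lambda-1.
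\end{equation}
For each $d\ge2$, equality holds for some such algebra with $\repdim\Lambda=d$.
\end{corollary}

One cannot subtract one from \eqref{source} in general, since $\XX=\proj\Lambda$ gives equality. The natural hope is that one can do so for all generator-cogenerators over artin algebras. This is true in global dimension two by Han's argument, but we disprove it in the next case.

\begin{theorem}\label{D}
Over any field there are a finite dimensional algebra $\Lambda$ and a generator-cogenerator $X$ such that
\[\Xtridim{(\add X)}\Db(\mod\Lambda)=\gldim\End_\Lambda(X)=3.\]
\end{theorem}

\noindent
This concerns the dimension with respect to the given module $X$. We do not know whether the absolute inequality \eqref{repdim} holds for all non-semisimple artin algebras.

The idea behind Theorem \ref{B} is the following. In global dimension $d$, a composite of $d$ ghost maps is a sum of pieces indexed by cohomological degree. Rotating the factors by Serre duality preserves the trace of each piece and lowers its degree. After enough rotations the piece has left the support of the complexes, so its trace is zero.

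Section \ref{s:pre} fixes notation and proves a truncation lemma. Theorem \ref{A} is proved in Section \ref{s:functor}. Section \ref{s:ghost} contains the rotation argument, and Section \ref{s:gor} deduces Theorem \ref{B}. Applications, optimality and Theorem \ref{D} are treated in Section \ref{s:app}.

\section{Preliminaries}\label{s:pre}

In this section we collect definitions and one lemma that is common to both main proofs. Subcategories are full. An abelian category denoted by $\AA$ is essentially small, and a subcategory of it denoted by $\XX$ is closed under finite direct sums and direct summands. We say that $\XX$ \emph{generates} $\AA$ if each object of $\AA$ is a quotient of an object of $\XX$.

\begin{notation}
For subcategories $\XX,\YY$ of a triangulated category $\TT$, we write $\XX*\YY$ for the class of middle terms of triangles $X\to M\to Y\to X[1]$ with $X\in\XX$ and $Y\in\YY$. The $n$-fold product of $\YY$ is $\YY^{*n}$, with $\YY^{*0}=0$. Put
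\[\gen{\XX}{}=\add\{X[i]\mid X\in\XX,\ i\in\Z\},\qquad \gen{\XX}{n}=\add(\gen{\XX}{}^{*n}),\]
\[\Xtridim{\XX}\TT=\inf\{n\ge0\mid\TT=\gen{\XX}{n+1}\}.\]
Then $\tridim\TT$ is the infimum of $\Xtridim{(\add G)}\TT$ over $G\in\TT$. We denote by $\D^{\le a}$ and $\D^{\ge a}$ the classes of complexes with cohomology in the indicated degrees, and by $\sigma_{\ge a}$ the brutal truncation.
\end{notation}

A morphism $f$ is an \emph{$\XX$-ghost} if $\Hom(X[i],f)=0$ for all $X\in\XX$ and $i\in\Z$. It is an \emph{$\XX$-coghost} if $\Hom(f,X[i])=0$ for all such $X$ and $i$. The ghost lemma \cite[Lemma 4.11]{R} states that a composite of $n$ $\XX$-ghosts whose source lies in $\gen{\XX}{n}$ is zero. In a derived category, a \emph{ghost} is a morphism that is zero on cohomology.

The next lemma passes from approximations of a complex to the complex itself. Arguments of this kind appear in \cite{OS,LO}.

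\begin{lemma}\label{truncate}
Let $\XX$ be a subcategory of $\AA$, and let $\YY\subseteq\D^-(\AA)$ consist of the right bounded complexes over $\XX$ with zero differential. Let $A\in\Db(\AA)$. Suppose that for each $b\in\Z$ there is a morphism $p:B\to A$ with $B\in\add(\YY^{*n})$ whose cone lies in $\D^{\le b}$. Then $A\in\gen{\XX}{n}$.
\end{lemma}

\begin{proof}
Fix $a$ with $A\in\D^{\ge a+1}$.

(i) We show that each $W\in\YY^{*n}$ lies in a triangle $W'\to W\xrightarrow{q}W''\to W'[1]$ with $W'\in\D^{\le a}$ and $W''\in\gen{\XX}{n}\cap\D^{\ge a-n}$. This is trivial for $n=0$. For $n>0$, write $W$ as the cone of a morphism $U\to V$ with $U\in\YY$ and $V\in\YY^{*(n-1)}$, and take $V'\to V\to V''$ by induction. Write $U=U'\oplus U''$, where $U''$ is the part in degrees $\ge a-n+1$. Since $\Hom(U',V'')=0$, the composite $U\to V\to V''$ factors through $U''$. The $3\times3$ lemma gives the required triangle, in which $W'$ and $W''$ are cones of morphisms $U'\to V'$ and $U''\to V''$.

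(ii) Take $p:B\to A$ with cone $C\in\D^{\le a-n-2}$. Take $B\xrightarrow{s}W\xrightarrow{r}B$ with $rs=1$ and $W\in\YY^{*n}$, and apply (i) to $W$. As $\Hom(W',A)=0$, we have $pr=vq$ for some $v:W''\to A$. As $\Hom(C[-1],W'')=0$, we have $qs=up$ for some $u:A\to W''$. Then $(vu-1)p=0$, and $\Hom(C,A)=0$ forces $vu=1$. Thus $A$ is a summand of $W''$.
\end{proof}

\section{Functor categories}\label{s:functor}

Let $\Mod\XX$ be the category of additive contravariant functors from $\XX$ to abelian groups, and let $\mod\XX$ consist of the finitely presented ones. The \emph{weak global dimension} $\wdim\XX$ is the supremum of the flat dimensions of the objects of $\Mod\XX$. Since $\Tor$ commutes with filtered colimits, it can be computed on $\mod\XX$.

If $\XX$ is contravariantly finite in $\AA$, then $\mod\XX$ is closed under kernels. Finitely presented flat functors are projective, so in this case $\wdim\XX=\gldim(\mod\XX)$.

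Step (i) below is the version for additive categories of the fact that the ghost dimension of a ring is at most its weak dimension, due to Hovey and Lockridge \cite{HL}. See also \cite{S} for coherent rings.

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $w=\wdim\XX$ is finite.

(i) We show that $\Kb(\XX)=\gen{\XX}{w+1}$. The Yoneda embedding identifies $\Kb(\XX)$ with a subcategory of compact objects of $\D(\Mod\XX)$. Given $M=M_0\in\Kb(\XX)$, construct triangles
\[Q_j\to M_j\to M_{j+1}\to Q_j[1]\qquad(j\ge0),\]
where $Q_j$ is a bounded complex of direct sums of representable functors with zero differential, and $Q_j\to M_j$ is surjective on cohomology. Each $M_j\to M_{j+1}$ is a ghost. The cohomology of $M_w$ consists of $w$-th syzygies, so it is flat.

Let $M^\vee=\Hom_\XX(M,-)$, a complex of covariant functors. There is a map
\[\textstyle\bigoplus_i\HH^i(N)\otimes_\XX\HH^{-i}(M^\vee)\to\HH^0(N\otimes_\XX M^\vee)=\Hom(M,N),\]
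natural in $N$. By the K\"unneth spectral sequence it is bijective for $N=M_w$. Hence the ghost $M_w\to M_{w+1}$ annihilates $\Hom(M,M_w)$, and the composite $M\to M_{w+1}$ is zero. So $M$ is a summand of an object of $Q_0*\cdots*Q_w$.

By \cite[Proposition 2.2.4]{BV}, a compact summand of an $n$-fold extension of arbitrary direct sums of shifts of given compact objects is also a summand of an $n$-fold extension of finite such sums. Thus $M\in\gen{\XX}{w+1}$.

(ii) Let $A\in\Db(\AA)$. Since $\XX$ generates $\AA$, there is a quasi-isomorphism $X\to A$ from a right bounded complex over $\XX$. The cone of $\sigma_{\ge b+1}X\to A$ lies in $\D^{\le b}$, and $\sigma_{\ge b+1}X\in\gen{\XX}{w+1}$ by (i). Lemma \ref{truncate} gives $A\in\gen{\XX}{w+1}$.
\end{proof}

\begin{example}
Suppose that $\AA$ has enough projectives and that $\XX$ is a resolving subcategory containing the $n$-th syzygies of all objects, where $n\ge2$. Then $\wdim\XX\le n$, so Theorem \ref{A} gives the bound of \cite[Theorem 1.3]{AAITY}.

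Indeed, let $F\in\mod\XX$ be presented by $X_1\to X_0$, and extend this presentation to a resolution $L$ by direct sums of representable functors. Then $L$ is a directed union of complexes $X_\bullet$ over $\XX$ that end in $X_1\to X_0$. Add projective summands to $X_2,\dots,X_{n-1}$ and then take a kernel. This gives a chain map from $X_\bullet$ to a complex
\[Y_\bullet=(0\to Y_n\to\cdots\to Y_2\to X_1\to X_0)\]
that is exact in $\AA$. Here $Y_n\in\XX$, because for a resolving subcategory this does not depend on which resolution of the cokernel by objects of $\XX$ is used \cite[Lemma 3.12]{AB}. By the comparison theorem, $X_\bullet\to L$ factors through $Y_\bullet$ up to homotopy. Passing to the union gives $\Tor^\XX_{n+1}(F,-)=0$.
\end{example}

\section{Composites of ghosts}\label{s:ghost}

Throughout this section, $d\ge1$ is an integer and $\BB$ is an abelian category with enough projectives such that $\gldim\BB\le d$. We study composites of exactly $d$ ghosts in $\Db(\BB)$.

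Call a bounded complex $M$ of projectives \emph{standard} if, as a graded object,
\[M=\bigoplus_{i\in\Z}\bigoplus_{p=0}^dM^i_p\qquad\text{with $M^i_p$ in degree $i-p$,}\]
and the following hold.
\begin{itemize}
\item Each $F^iM=\bigoplus_{i'\le i}M^{i'}_\bullet$ is a subcomplex.
\item The quotient $M^i_\bullet=F^iM/F^{i-1}M$ is a projective resolution of $(\HH^iM)[-i]$, and it is zero if $\HH^iM=0$.
\end{itemize}
Such models are classical; compare \cite{GM}.

\begin{lemma}\label{standard}
\begin{enumerate}
\item Every object of $\Db(\BB)$ is isomorphic to a standard complex.
\item Every ghost $M\to N$ between standard complexes is represented by a chain map $f$ with $f(F^iM)\subseteq F^{i-1}N$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b$ be the top degree of the cohomology of $M\neq0$. Then $M$ is the cone of a morphism $(\HH^bM)[-b-1]\to\tau_{<b}M$. By induction we may take the target to be standard. Replace the source by a projective resolution of length at most $d$, represent the morphism by a chain map, and take the mapping cone.

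(2) Take any representative $f$. We modify it by ascending induction on $i$. Suppose that $f(F^{i'}M)\subseteq F^{i'-1}N$ for all $i'<i$. Then $f$ induces a chain map $M^i_\bullet\to N/F^{i-1}N$. It is zero on $\HH^i$, because $f$ is a ghost and $\HH^i(F^iM)\to\HH^i(M^i_\bullet)$ is surjective. Its source has cohomology only in degree $i$, and its target lies in $\D^{\ge i}$. So it is zero in $\Db(\BB)$, hence null-homotopic.

Lift a homotopy to a graded map $s:M^i_\bullet\to N$, and extend $s$ by zero to $M$. Writing $\delta$ for the differentials, the map $f-\delta s-s\delta$ agrees with $f$ on $F^{i-1}M$ and sends $F^iM$ into $F^{i-1}N$.
\end{proof}

The following proposition is the key to Theorem \ref{B}.

\begin{proposition}\label{rotate}
Let $M_0\xrightarrow{f_1}M_1\xrightarrow{f_2}\cdots\xrightarrow{f_{n+d}}M_{n+d}$ be ghosts in $\Db(\BB)$. Let $E$ be an abelian group, and let $t_j:\Hom(M_j,M_{j+d})\to E$ be additive maps for $0\le j\le n$. Assume the following.
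\begin{enumerate}
\item[(a)] $t_j(hf_{j+1})=t_{j+1}(f_{j+d+1}h)$ for all $0\le j<n$ and $h:M_{j+1}\to M_{j+d}$.
\item[(b)] For each $i\in\Z$, either $\HH^iM_0=0$ or $\HH^{i-n}M_n=0$.
\end{enumerate}
Then $t_0(f_d\cdots f_1)=0$.
\end{proposition}

\begin{proof}
Choose the $M_j$ and $f_j$ as in Lemma \ref{standard}. Say that a graded map between standard complexes has \emph{weight} $r$ if it lowers the index $p$ by exactly $r$. Weights add under composition, and maps of weight greater than $d$ are zero.

The differential is $\delta=\bar\delta+\delta'$, where $\bar\delta$ is the sum of the differentials of the complexes $M^i_\bullet$. Thus $\bar\delta$ has weight one. The map $\delta'$ lowers $i$, so all its components have weight at least two. In the same way $f_j=\bar f_j+f_j'$, where $\bar f_j$ has weight one and lowers $i$ by exactly one, and all components of $f_j'$ have weight at least two. Let $\pi^i$ be the graded projection of a standard complex $M$ onto $M^i_\bullet$. Then
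\[\bar\delta\pi^i=\pi^i\bar\delta,\qquad\pi^{i-1}\bar f_j=\bar f_j\pi^i,\qquad\bar\delta\bar f_j=\bar f_j\bar\delta,\]
the last equality being the weight two part of $\delta f_j=f_j\delta$.

For $0\le j\le n$ put
\[u_j^i=\bar f_{j+d}\cdots\bar f_{j+1}\pi^i:M_j\to M_{j+d}.\]
This has weight $d$, so its composites with $\delta$ vanish and it is a chain map. Comparing weights, we also have $f_d\cdots f_1=\sum_iu_0^i$.

For $j<n$ consider
\[h=\bar f_{j+d}\cdots\bar f_{j+2}\pi^{i-1}:M_{j+1}\to M_{j+d}.\]
It commutes with $\bar\delta$. It has weight $d-1$, so its composites with $\delta'$ vanish. Hence $h$ is a chain map as well. Its composites with $f'_{j+1}$ and $f'_{j+d+1}$ vanish for the same reason, so
\[hf_{j+1}=u_j^i,\qquad f_{j+d+1}h=u_{j+1}^{i-1}.\]
Now (a) gives $t_j(u_j^i)=t_{j+1}(u_{j+1}^{i-1})$, and therefore $t_0(u_0^i)=t_n(u_n^{i-n})$. By (b), one of $u_0^i$ and $u_n^{i-n}$ is zero. Thus $t_0(u_0^i)=0$ for every $i$.
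\end{proof}

\section{Gorenstein orders}\label{s:gor}

In this section $R$ is a Cohen-Macaulay local ring of dimension $m$ with canonical module $\omega_R$, and $E$ is the injective hull of its residue field. Let $\Lambda$ be a \emph{Gorenstein $R$-order}. This means that $\Lambda$ is an $R$-algebra which is a maximal Cohen-Macaulay $R$-module, and that $\omega_\Lambda=\Hom_R(\Lambda,\omega_R)$ is a projective $\Lambda$-module. Then $\omega_\Lambda$ is an invertible bimodule, so the \emph{Nakayama functor} $\nu=-\otimes_\Lambda\omega_\Lambda$ is an autoequivalence of $\mod\Lambda$. The order is \emph{symmetric} if $\omega_\Lambda\cong\Lambda$ as bimodules. For $m=0$, the Gorenstein orders are the self-injective artin $R$-algebras.

Let $\PP\subseteq\Kb(\proj\Lambda)$ consist of the complexes with cohomology of finite length, and let $T$ be the autoequivalence $\nu^{-1}[-m]$ of $\PP$. We need the well-known Serre duality on $\PP$ in the following form.

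\begin{lemma}\label{trace}
There are additive maps $\tr_Q:\Hom(TQ,Q)\to E$ for $Q\in\PP$ such that the following hold for each $g:P\to Q$ in $\PP$.
\begin{enumerate}
\item $\tr_Q(gh)=\tr_P(h\circ Tg)$ for all $h:TQ\to P$.
\item If $g\ne0$, then $\tr_Q(gh)\ne0$ for some $h:TQ\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a natural isomorphism of complexes
\[\Hom^\bullet_\Lambda(Q,\nu P)\cong\Hom^\bullet_R(\Hom^\bullet_\Lambda(P,Q),\omega_R).\]
The bounded complex $\Hom^\bullet_\Lambda(P,Q)$ consists of maximal Cohen-Macaulay $R$-modules and has cohomology of finite length. So local duality gives an isomorphism $\Hom(TQ,P)\cong\Hom_R(\Hom(P,Q),E)$, natural in $P$ and $Q$. Write $(h,g)\in E$ for the resulting pairing, and put $\tr_Q=(-,1_Q)$. Naturality gives $(gh,1_Q)=(h,g)=(h\circ Tg,1_P)$, which proves (1). Assertion (2) follows since $E$ is an injective cogenerator.
\end{proof}

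The next lemma produces coghosts in $\PP$. Its first two steps follow the converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 24]{OS}. Koszul complexes are used in a similar way by Letz \cite{L1}. We give a proof because we need a range of degrees that is independent of $\XX$.

\begin{lemma}\label{coghost}
Let $\XX$ be a covariantly finite subcategory of $\mod\Lambda$, of the form $\add X$ if $m>0$. Let $A\in\Db(\mod\Lambda)$ have cohomology in degrees $[a,b]$, and suppose that $A\notin\gen{\XX}{d}$, where $d\ge1$. Then there are $\XX$-coghosts
\[P_d\xrightarrow{g_d}\cdots\xrightarrow{g_2}P_1\xrightarrow{g_1}P_0\]
in $\PP$ with nonzero composite, such that $P_0$ is concentrated in degrees $[a-d,b+m]$.
\end{lemma}

\begin{proof}
(i) Represent objects of $\D^-(\mod\Lambda)$ by right bounded complexes over $\proj\Lambda$. Let $A_0$ represent $A$ and vanish in degrees above $b$. Given $A_{j-1}$, take for each $i$ a left $\XX$-approximation of the cokernel of $A_{j-1}^{i-1}\to A_{j-1}^i$. These form a chain map $A_{j-1}\to Y_j$, where $Y_j$ lies in the class $\YY$ of Lemma \ref{truncate}. Every morphism from $A_{j-1}$ to a shift of an object of $\XX$ factors through it. Hence in the triangle
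\[A_j\to A_{j-1}\to Y_j\to A_j[1]\]
the first morphism is an $\XX$-coghost. The cone of $A_d\to A_0$ lies in $\YY^{*d}$. If $A_d\to A_0$ were zero, then $A$ would be a summand of this cone, and Lemma \ref{truncate} would give $A\in\gen{\XX}{d}$. So it is nonzero.

(ii) Put $P_j=\sigma_{\ge a-d+j}A_j$. The chain maps $A_j\to A_{j-1}$ restrict to maps $g_j:P_j\to P_{j-1}$. Since $\Hom(A_d/P_d,A_0)=0$, the composite $P_d\to A_d\to A_0$ is nonzero. Thus $g=g_1\cdots g_d\ne0$.

Let $\phi:P_{j-1}\to X'[-i]$ be a chain map with $X'\in\XX$. If $i<a-d+j$, then $\phi g_j=0$ because $P_j^i=0$. Otherwise $P_{j-1}$ and $A_{j-1}$ agree in degrees $\ge i-1$. Then $\phi$ extends to $A_{j-1}$, and $\phi g_j$ is null-homotopic by (i). So each $g_j$ is an $\XX$-coghost. This finishes the proof if $m=0$.

(iii) Let $\XX=\add X$, and let $x$ lie in the maximal ideal of $R$. Let $K_r$ be the complex $R\xrightarrow{x^r}R$ in degrees $0$ and $1$. For $P\in\Kb(\proj\Lambda)$ there is a triangle
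\[P[-1]\xrightarrow{\iota}P\otimes_RK_r\xrightarrow{\varepsilon}P\xrightarrow{x^r}P.\]
Choose $c$ such that $x^c$ kills the $x$-power torsion of the finitely generated $R$-module $\bigoplus_{i,j}\Hom(P_j,X[i])$. Let $\kappa:K_r\to K_{r+c}$ be $1$ in degree $0$ and $x^c$ in degree $1$.

For any $\phi:P_{j-1}\otimes K_{r+c}\to X[i]$, the morphism $\phi\iota$ is killed by $x^{r+c}$. Hence $\phi(1\otimes\kappa)\iota=x^c\phi\iota=0$, so $\phi(1\otimes\kappa)=\phi'\varepsilon$ for some $\phi':P_{j-1}\to X[i]$. It follows that $\phi(g_j\otimes\kappa)=\phi'g_j\varepsilon=0$. Thus, for every $r\ge1$, the morphisms
\[g_j\otimes\kappa:P_j\otimes K_{r+(d-j)c}\to P_{j-1}\otimes K_{r+(d-j+1)c}\]
are $\XX$-coghosts. Their composite, followed by $\varepsilon$, is $g\varepsilon:P_d\otimes K_r\to P_0$. This is nonzero when $g\notin x^r\Hom(P_d,P_0)$, which holds for large $r$ by Krull's intersection theorem.

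Apply this construction successively to the $m$ elements of a system of parameters of $R$. The resulting complexes lie in $\PP$, and the top degree of $P_0$ increases by at most $m$.
\end{proof}

We are now ready for the main result.

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $d=\max\{m+1,\gldim(\mod\XX)\}$ is finite. We must show that $\Db(\mod\Lambda)=\gen{\XX^\nu}{d}$.

(i) We reduce to the case where $\XX$ is covariantly finite, contains $\proj\Lambda$, and $\BB=\mod(\XX^{\op})$ has global dimension at most $d$. If $\XX=\add X$, this already holds, since the left and right global dimensions of the noetherian ring $\End_\Lambda(X)$ agree. If $m=0$, apply the duality $D=\Hom_R(-,E)$. The subcategory $D\XX$ of $\mod\Lambda^{\op}$ is covariantly finite, and it contains the projectives because $\Lambda$ is self-injective. Moreover $(D\XX)^{\op}\simeq\XX$ and $(D\XX)^\nu=D(\XX^\nu)$. So we may replace $(\Lambda,\XX)$ by $(\Lambda^{\op},D\XX)$.

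Applying $P\mapsto\Hom_\Lambda(P,-)|_\XX$ termwise now gives a contravariant functor
\[\Psi:\Kb(\proj\Lambda)\to\Kb(\proj\BB)\simeq\Db(\BB).\]
It is fully faithful by Yoneda's lemma. Since $\HH^i(\Psi P)=\Hom(P,-[i])|_\XX$, it sends $\XX$-coghosts to ghosts.

(ii) Let $A\in\Db(\mod\Lambda)$ have cohomology in degrees $[a,b]$. Choose an integer $N>b-a+d+m$, and put $\XX'=\add\bigcup_{l=0}^N\nu^l\XX$. This subcategory is covariantly finite, and it has an additive generator if $\XX$ does. We claim that $A\in\gen{\XX'}{d}$.

Suppose not, and take $\XX'$-coghosts $g_1,\dots,g_d$ as in Lemma \ref{coghost}. By Lemma \ref{trace}(2) there is $\psi:TP_0\to P_d$ with $\tr_{P_0}(g_1\cdots g_d\psi)\ne0$. Replacing $g_d$ by the $\XX'$-coghost $g_d\psi$, we may assume that
\begin{equation}\label{nonzero}
P_d=TP_0\qquad\text{and}\qquad\tr_{P_0}(g_1\cdots g_d)\ne0.
\end{equation}
Extend the sequence by $P_{j+d}=TP_j$ and $g_{j+d}=Tg_j$ for $j\ge1$. If $g$ is a $\nu^l\XX$-coghost, then $T^lg$ is an $\XX$-coghost. Hence $g_j$ is an $\XX$-coghost for $1\le j\le n+d$, where $n=Nd$.

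(iii) Put $M_j=\Psi P_j$ and $f_j=\Psi g_j$, so that $f_1,\dots,f_{n+d}$ are ghosts. Define $t_j(\Psi u)=\tr_{P_j}(u)$ for $u:P_{j+d}\to P_j$. We check the hypotheses of Proposition \ref{rotate}.

For $h:P_{j+d}\to P_{j+1}$, Lemma \ref{trace}(1) gives
\[\tr_{P_j}(g_{j+1}h)=\tr_{P_{j+1}}(hg_{j+d+1}),\]
which is (a). The complex $M_0$ is concentrated in the interval $I=[-b-m,d-a]$. Since $P_n=\nu^{-N}P_0[-Nm]$, the complex $M_n$ is concentrated in $I-Nm$. If both $\HH^iM_0$ and $\HH^{i-n}M_n$ were nonzero, then $i$ and $i-N(d-m)$ would both lie in $I$. This is impossible, as $d-m\ge1$ and $N$ exceeds the length of $I$. So (b) holds.

Proposition \ref{rotate} gives $\tr_{P_0}(g_1\cdots g_d)=0$, contradicting \eqref{nonzero}. Therefore $A\in\gen{\XX'}{d}\subseteq\gen{\XX^\nu}{d}$.
\end{proof}

\section{Applications and examples}\label{s:app}

We keep the assumptions of Section \ref{s:gor} on $R$. If $\nu^rX\cong X$ for some $r\ge1$, then $(\add X)^\nu$ has an additive generator. So Theorem \ref{B} improves \eqref{prototype} as follows.

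\begin{corollary}\label{absolute}
Let $\Lambda$ be a Gorenstein $R$-order and $X\in\mod\Lambda$ a generator with $\nu^rX\cong X$ for some $r\ge1$. Then
\[\tridim\Db(\mod\Lambda)\le\max\{\dim R,\ \gldim\End_\Lambda(X)-1\}.\]
\end{corollary}

The condition on $X$ is automatic for symmetric orders, and for Frobenius algebras with a Nakayama automorphism of finite order.

\subsection{Representation dimension}

Recall that $\repdim\Lambda$ is the minimum of $\gldim\End_\Lambda(X)$ over the generator-cogenerators $X$ of an artin algebra $\Lambda$. Corollary \ref{absolute}, applied to each block, proves \eqref{repdim}. For instance, Theorem 1.3 of the preprint \cite{CCWX} states that tame algebras over an algebraically closed field have representation dimension at most three. Combined with \eqref{repdim}, it bounds the derived dimension of a tame symmetric algebra by two.

The next proposition completes the proof of Corollary \ref{C}. Lower bounds by Koszul objects on cohomology operators are due to \cite{BIKO,L2}. We claim no novelty for that method, and include a direct argument for completeness.

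\begin{proposition}
Let $k$ be a field and $c\ge1$. The symmetric algebra $\Lambda=k[x_1,\dots,x_c]/(x_1^2,\dots,x_c^2)$ satisfies $\tridim\Db(\mod\Lambda)=c=\repdim\Lambda-1$.
\end{proposition}

\begin{proof}
The representation dimension of a self-injective algebra is at most its Loewy length \cite{A}, which here is $c+1$. By \eqref{repdim}, it remains to show that $\Db(\mod\Lambda)\ne\gen{G}{c}$ for every object $G$.

Write $\Lambda=L^{\otimes c}$ with $L=k[x]/(x^2)$. Let $\chi:k\to k[2]$ be a nonzero morphism in $\Db(\mod L)$. Its powers are nonzero, since $\Ext^*_L(k,k)$ is a polynomial ring. For $a\ge1$ take a triangle
\[C_a\xrightarrow{\iota}k\xrightarrow{\chi^{2a}}k[4a]\to C_a[1],\]
and put $\gamma_a=\chi^a\iota$. Then $\gamma_a\ne0$, because $\Hom(k[4a],k[2a])=0$.

Let $N\in\Db(\mod L^{\otimes(c-1)})$. By Gulliksen's theorem \cite{G}, $H=\bigoplus_i\Hom(G,k\otimes N[i])$ is a noetherian module over the ring of cohomology operators of the complete intersection $\Lambda$. The morphism $\chi\otimes1_N$ induces an endomorphism $\theta$ of this module, so $\Ker\theta^{2a}=\Ker\theta^a$ for large $a$. The map induced by $\iota\otimes1_N$ has image $\Ker\theta^{2a}$ in $H$. Hence $\gamma_a\otimes1_N$ is a $G$-ghost for large $a$.

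Applying this to each tensor factor in turn, we find $a_1,\dots,a_c$ and, up to shifts, a sequence of $G$-ghosts
\[k\otimes\cdots\otimes k\leftarrow C_{a_1}\otimes k\otimes\cdots\otimes k\leftarrow\cdots\leftarrow C_{a_1}\otimes\cdots\otimes C_{a_c}.\]
Its composite $\gamma_{a_1}\otimes\cdots\otimes\gamma_{a_c}$ is nonzero by the K\"unneth formula. By the ghost lemma, its source is not in $\gen{G}{c}$.
\end{proof}

\subsection{Gorenstein rings and cluster tilting modules}

Let $R$ be a Gorenstein local ring and $X$ a generator with $\gldim\End_R(X)<\infty$. Corollary \ref{absolute} shows that \eqref{prototype} is strict whenever $\gldim\End_R(X)>\dim R$. The term $\dim R$ cannot be omitted, as a regular local ring with $\XX=\proj R$ shows in Theorem \ref{B}.

Now let $R$ be complete, $\Lambda$ a symmetric $R$-order, and $X$ an $n$-cluster tilting object of $\CM(\Lambda)$. Iyama's inequality $\gldim\End_\Lambda(X)\le\max\{n+1,\dim R\}$ \cite[(2.6.1)]{I} leads in \cite[Section 5.1]{AAITY} to the upper bound $\max\{n+1,\dim R\}$. Theorem \ref{B} gives instead:

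\begin{corollary}
In this situation, $\Xtridim{(\add X)}\Db(\mod\Lambda)\le\max\{n,\dim R\}$.
\end{corollary}

\begin{example}
The following rings have derived dimension at most two. In both cases \eqref{prototype} gives the bound three.
\begin{enumerate}
\item Reduced rings $\mathbb C[[x,y]]/(f_1\cdots f_r)$ with all $f_i\in(x,y)\setminus(x,y)^2$. They have $2$-cluster tilting objects by \cite{BIKR}.
\item Preprojective algebras of Dynkin type over $\mathbb C$. They have generators whose endomorphism algebras have global dimension at most three \cite{GLS}, and they have Nakayama automorphisms of finite order.
\end{enumerate}
\end{example}

\subsection{Algebras that are not self-injective}

We finish by showing that, for $m=0$, self-injectivity in Theorem \ref{B} cannot be replaced by the condition that $\XX$ contains the injective modules.

\begin{proof}[Proof of Theorem \ref{D}]
Consider the quiver with arrows
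\[v_0\to v_1\to\cdots\to v_6\qquad\text{and}\qquad w_i\to v_{i+1}\quad(1\le i\le4).\]
Let $\Lambda$ be the algebra over a field $k$ whose modules are the representations of this quiver on which all paths of length two vanish. Write $S(v)$, $P(v)$ and $I(v)$ for the simple, projective and injective modules at a vertex $v$. Let $X$ be the direct sum of all $P(v)$ and $I(v)$, and put $\XX=\add X$.

(i) We show that $\gldim(\mod\XX)\le3$. The components of the separated quiver that contain an arrow have the form $\bullet\to\bullet$ or $\bullet\to\bullet\leftarrow\bullet$. So every non-simple indecomposable module is projective or injective, and the indecomposables outside $\XX$ are $S(v_1),\dots,S(v_5)$.

For $1\le i\le5$, the only indecomposables in $\XX$ with a nonzero map to $S(v_i)$ are $I(v_{i+1})$ and its submodule $P(v_i)$. Hence the surjection $I(v_{i+1})\to S(v_i)$ is a right $\XX$-approximation. Its kernel is $P(w_i)$ for $i\le4$ and $P(v_6)$ for $i=5$. Thus $\Hom_\Lambda(-,M)|_\XX$ has projective dimension at most one for every module $M$. Each object of $\mod\XX$ has a second syzygy of this form, which proves the claim.

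By \eqref{source}, it remains to find an object outside $\gen{\XX}{3}$. We do so by mapping to the derived category of $Q=k[x,y,z]$.

(ii) Let $K^0\to K^1\to K^2\to K^3$ be the Koszul resolution of $k$ over $Q$. Let $B=(K^0\to K^1)$ be placed in degrees $-1,0$, and $C=(K^2\to K^3)$ in degrees $0,1$. The middle differential is a chain map $\xi:B\to C$ whose cone is quasi-isomorphic to a shift of $k$. Let $B'\subseteq B$ and $C'\subseteq C$ be the subcomplexes given by $K^1$ and $K^3$. Then $B'$, $B/B'$, $C'$ and $C/C'$ are shifts of free modules.

Attach to $v_0\to\cdots\to v_6$ the complexes and chain maps $V_0\to\cdots\to V_6$ given by
\[B'\hookrightarrow B\hookrightarrow B\oplus C'\xrightarrow{\alpha}B\oplus C\twoheadrightarrow(B/B')\oplus C\twoheadrightarrow C\twoheadrightarrow C/C'.\]
Here $\alpha$ is the restriction of the automorphism $(b,c)\mapsto(b,\xi b+c)$ of $B\oplus C$, and the other maps are the natural ones. The composite $V_1\to V_5$ is $\xi$. Attach to $w_i$ the subcomplex $W_i\subseteq V_i$, where
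\[W_1=B',\qquad W_2=B'\oplus C',\qquad W_3=W_4=C',\]
and attach to $w_i\to v_{i+1}$ the restriction of $V_i\to V_{i+1}$. The following objects of $\Db(\mod Q)$ lie in $\gen{Q}{}$.
\begin{enumerate}
\item[(a)] $V_0$, $V_6$ and all $W_i$.
\item[(b)] The cones of $V_i\to V_{i+1}$. Up to shift they are $B/B'$, $C'$, $C/C'$, $B'$, $B/B'$ and $C'$.
\item[(c)] The cones of $W_i\to V_{i+1}$. They are $(B/B')\oplus C'$ for $i=1$, $(B/B')\oplus(C/C')$ for $i=2,3$, and $C/C'$ for $i=4$.
\item[(d)] The cones of $V_i\oplus W_i\to V_{i+1}$. Since $W_i\to V_{i+1}$ factors through $V_i$, each is the direct sum of $W_i[1]$ and a cone from (b).
\end{enumerate}

(iii) For $M\in\mod\Lambda$ put $G^i(M)=(M_{v_i}\otimes_kV_i)\oplus(M_{w_i}\otimes_kW_i)$, omitting the second summand unless $1\le i\le4$. Tensoring the two maps attached to each arrow gives chain maps
\[G^0(M)\to G^1(M)\to\cdots\to G^6(M).\]
Consecutive composites are zero, since paths of length two vanish on $M$. Let $F(M)$ be the total complex. The functor $F$ is exact, so totalization extends it to a triangle functor $F:\Db(\mod\Lambda)\to\Db(\mod Q)$.

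Up to shift, $F$ sends the simple modules in $\XX$ to the objects in (a). It sends the non-simple indecomposable projectives to those in (b) and (c), and the remaining indecomposable injectives to those in (d). Hence $F(\gen{\XX}{3})\subseteq\gen{Q}{3}$.

The extension $0\to S(v_{i+1})\to P(v_i)\to S(v_i)\to0$ defines a morphism $S(v_i)\to S(v_{i+1})[1]$. Up to sign and shift, $F$ sends it to $V_i\to V_{i+1}$. Let $A$ be the cone of the composite $S(v_1)\to S(v_5)[4]$. Then $F(A)$ is a shift of the cone of $\xi$, hence a shift of $k$. A module in $\gen{Q}{3}$ has projective dimension at most two \cite[Lemma 2.4]{KK}, whereas $k$ has projective dimension three. Therefore $A\notin\gen{\XX}{3}$.
\end{proof}

\end{document}
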